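# Top Chern classes of universal bundles on the projective plane in every rank, or What becomes of S-duality for the $N=2$, $N_f=4$ correlation function

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

**1.1. What the problem is.** Let $\mathfrak M_k$ be the moduli space of stable torsion free sheaves on $\mathbb P_2$ of rank $r\ge2$ with $c_1=cH$ and $c_2=k$, where $\gcd(r,c)=1$. If it is non-empty, it is smooth and projective of the even dimension
$$n=n_k=2rk-(r-1)c^2-r^2+1 .$$
We twist the universal sheaf $\mathcal F$ by a rational line bundle so that $c_1(\mathcal F|_{\mathrm{pt}\times\mathfrak M_k})=0$. For $A\in K(\mathbb P_2)$ put $\mathcal F_A=R\pi_*(\mathcal F\otimes A)$, where $\pi$ is the projection onto $\mathfrak M_k$. The *Donaldson classes* $\nu_i,\mu_i$, $2\le i\le r$, are defined by
$$c_i\bigl(\mathcal F(-cH/r)\bigr)=\nu_i+\mu_iH \pmod{H^2}.$$
We write $\mu=\mu_2$, $\nu=\nu_2$ and $\langle f\rangle=\sum_k\int_{\mathfrak M_k}f$. The values of this bracket on polynomials in the $\mu_i,\nu_i$ are the Donaldson invariants of $\mathbb P_2$. We apply it to power series coefficientwise.

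Now take $r=2$, $c=-1$. Then $n=4k-4$, and $\mathcal G=R^1\pi_*\mathcal F$ has rank $k-1$. Its twists by the classes $t\mu$ give the numbers
$$a_k(t)=\int_{\mathfrak M_k}c_{\rm top}\bigl((\mathcal G\otimes e^{t\mu})^{\oplus4}\bigr)=\sum_jt^j\int_{\mathfrak M_k}c_{n-j}(\mathcal G^{\oplus4})\,\mu^j .$$

Gorodentsev and Leyenson [GL] introduced such top Chern numbers as the correlation function of the Yang–Mills theory with four flavours. They normalize the universal sheaf by $\det H^1(F(-1))\cong\det H^1(F)$. Since $\mathcal F_{\mathcal O_{\rm line}}$ has rank $1$ and $c_1=-\mu$, their constants are $a_k=a_k(1)$. They realize $\mathfrak M_k$ as a zero scheme in a Grassmann bundle and obtain an algorithm, which gives
$$a_2,\dots,a_7=0,\ 0,\ 13,\ 729,\ 85026,\ 15650066 .$$
Two questions are left there. One is to find a closed formula for all $k$. The other is the S-duality conjecture, that $\sum a_kq^k$ is the expansion of a modular form. We answer the first question in every rank and the second for every $t$.

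**1.2. Approach and results.** The Virasoro constraints allow one to invert all Chern roots in an integral over $\mathfrak M_k$. The Jacobian of this inversion absorbs exactly $2r$ flavours. What remains depends only on the restrictions of $\mathcal F$ to a line and a point, and Hecke modifications reduce it to Donaldson classes.

Fix any $A\in K(\mathbb P_2)$ of rank $2r$. The integers
$$d=\operatorname{rk}(-\mathcal F_A)-n_k,\qquad N=c_1(A)+2c+3r$$
do not depend on $k$. Put $\varepsilon=(-1)^r$, $q=\varepsilon\lambda^{2r}$ and
$$P(x)=x^r+\sum_{i=2}^r\nu_ix^{r-i},\qquad \omega(x)=\sum_{i=2}^r\mu_ix^{r-i}.$$
Let $x=x(\lambda)=\lambda^{-1}+\cdots$ solve $P(x)=\lambda^{-r}+\varepsilon\lambda^r$, and let $x_i=x(\lambda_i)$. Consider the power series
$$\mathfrak a(\lambda)=\frac{3rq}{1-q}-\frac{r\,\omega(x)}{P'(x)},\qquad
\mathfrak b(\lambda_1,\lambda_2)=\frac{-\varepsilon r^2(\lambda_1^r-\lambda_2^r)^2}{(\lambda_1\lambda_2)^r(x_1-x_2)^2P'(x_1)P'(x_2)} .$$
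They are divisible by $\lambda$ and by $\lambda_1\lambda_2$ respectively. Define a linear operator $\mathcal D$ by
$$\mathcal D(\lambda^i)=(N/i+Z)\lambda^i,\qquad \mathcal D(\lambda_1^i\lambda_2^j)=\mathcal D(\lambda^i)\,\mathcal D(\lambda^j).$$

**1.2.1. THEOREM.** *For all $r$, $c$, $A$ as above, the polynomials $\Phi_k(Z)=\int_{\mathfrak M_k}c(-\mathcal F_A)\,e^{Z\mu}$ satisfy*
$$\sum_k\Phi_k(Z)\lambda^{n_k}=\Bigl\langle\Bigl(\frac{r(1-q)}{\lambda^{r-1}P'(x)}\Bigr)^{d+2}\exp\bigl(\mathcal D\mathfrak a+\tfrac12\mathcal D\mathfrak b\bigr)\Bigr\rangle .$$

**1.2.2. COROLLARY.** *Let $r=2$, $c=-1$, $A=\mathcal O^{\oplus4}$, $q=\lambda^4$ and*
$$R(\lambda)=\sqrt{1-\nu\lambda^2+\lambda^4},\qquad E=\int_0^\lambda\frac{x^2\,dx}{R(x)},\qquad X=\frac{\lambda(\mu-4E)}{R}.$$
*Then $a_k(t)=\int_0^\infty e^{-Z}\Phi_k(tZ)\,dZ$, where*
$$\sum_{k\ge1}\Phi_k(Z)q^{k-1}=\Bigl\langle\frac{(1-q)^4}{R^2}\exp\Bigl(4\int_0^\lambda X\frac{d\lambda}\lambda+ZX-\frac{2qZ}{1-q}-\frac{2qZ^2}{(1-q)^2}\Bigr)\Bigr\rangle .\tag{1.1}$$

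Here the bracket is given explicitly by Göttsche's formula (3.1) below. For $k=2,3,4$ the invariants $\langle\mu^{n-2j}\nu^j\rangle$, $j=0,1,\dots$, are
$$\tfrac1{16}(3,5,19),\quad \tfrac1{32}(29,19,17,23,85),\quad \tfrac1{4096}(69525,26907,12853,7803,6357,8155,29557).$$
With them, (1.1) gives $a_2=a_3=0$ and $a_4=13$, as in [GL]. It also gives $a_1=1$. The table in [GL] has $0$ here, but $\mathfrak M_1$ is a point.

**1.2.3. THEOREM.** *For every complex $t\ne0$, as $k\to\infty$,*
$$a_k(t)\sim2^{10}\exp\Bigl(\frac4t-\frac1{t^2}-\frac94\Bigr)\,t^{4k-4}\,(4k-5)!!\;e^{-6\sqrt k}.$$
*In particular, $a_k\sim2^{10}e^{3/4}(4k-5)!!\,e^{-6\sqrt k}$.*

So $\sum a_kq^k$ has radius of convergence zero, and the conjecture is false as stated in [GL]. No analytic change of the variable $q$ and no convergent prefactor can repair it. For the one remaining value $t=0$, S-duality holds with an explicit anomaly.

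**1.2.4. THEOREM.** *Let $\theta_2,\theta_3,\theta_4$ be the theta constants with nome $e^{\pi i\sigma}$. Put $q=-\theta_2^4/\theta_4^4$ and $\rho=\theta_3/(\theta_2\theta_4)$. Then, for $\operatorname{Im}\sigma$ large,*
$$\frac{\theta_2^2}{\theta_4^2}\sum_{k\ge1}a_k(0)q^{k-1}=\frac8{\theta_2\theta_4}\sum_{l>j\ge0}(-1)^je^{\pi i\sigma\left(l^2-(j+\frac12)^2\right)} .$$
*The right side $\Psi(\sigma)$ is holomorphic on the upper half-plane. Under $\sigma\mapsto-1/\sigma$, which takes $q$ to $1/q$, it transforms by*
$$\Psi(\sigma)+\Psi(-1/\sigma)=2\rho(\sigma)\int_{\mathbb R}\frac{e^{\pi i\sigma x^2}}{\cosh\pi x}\,dx .$$
*Its completion*
$$\widehat\Psi=\Psi-4\rho\sum_{j\ge0}(-1)^j\operatorname{erfc}\bigl((j+\tfrac12)\sqrt{2\pi\operatorname{Im}\sigma}\bigr)e^{-\pi i\sigma(j+\frac12)^2}$$
*satisfies $\widehat\Psi(-1/\sigma)=\widehat\Psi(\sigma+2)=-\widehat\Psi(\sigma)$.*

The first values of $a_k(0)$ are $1,\frac3{16},\frac3{32},\frac{245}{4096}$. On the way we find the asymptotics of the rank two Donaldson invariants themselves, in 3.3.1. For $r\ge3$ we prove the formula 1.2.1 and make no claim about growth or modularity.

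**1.3. About earlier work.** Malmendier and Ono [MO] evaluated the physical $u$-plane integral of the massless $N_f=4$ theory on $\mathbb P_2$ and found that it is mock modular. Their integral has no background flux, whereas $\mathcal G^{\oplus4}$ carries a non-zero one. Dennemann and Manschot [DM] study the theory with fluxes by equivariant localization, compare with [MO] and discuss S-duality. That $q$ should be a modular lambda function is known in physics, see [GKMW].

The numbers $\Phi_k$ are Segre numbers in the sense of Göttsche and Kool [GK], whose conjectures concern surfaces with $p_g>0$. Physical formulas for fewer than $2r$ flavours are given in [FM, FSi]. The growth of Donaldson invariants with many insertions is discussed in [KMMN].

**1.4. About the tools.** We use four published results, and state each where it is needed:

- the Virasoro constraints of Bojko, Lim and Moreira [BLM];
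- Neguț's description of Hecke correspondences [Ne];
- Göttsche's formula [Gö];
- Zwegers' identities for Appell–Lerch sums [Zw].

The relation (2.3) is a compact form of Nekrasov's $qq$-character equation [Nek], and $V+\varepsilon/V=P$ is the Seiberg–Witten curve. The function $B$ in 4.2 is the blowup function of Fintushel and Stern [FS]. For classical facts on elliptic functions see [WW].

## §2. Reduction to Donaldson invariants

**2.1. Virasoro constraints.** Fix $k$, write $\mathfrak M=\mathfrak M_k$, and let $v$ be the class of its sheaves in $K(\mathbb P_2)$. For $C\in K(\mathbb P_2)$ put $p_i(C)=i!\operatorname{ch}_i(\mathcal F_C)$, so that $p_0(C)=\chi(vC)$. Before integration we treat the $p_i(C)$, $i\ge1$, as free variables, linear in $C$.

Write the Euler form as $\chi(a,b)=\sum_s\chi(aC_s)\chi(bC_s')$. For $j\ge-1$, let $L_j$ be the sum of the derivation $p_i(C)\mapsto i\,p_{i+j}(C)$ and the multiplication by $\sum_s\sum_{a+b=j}p_a(C_s)p_b(C'_s)$. The main theorem of [BLM] says that, for every polynomial $f$ in the $p_i(C)$,
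$$\int_{\mathfrak M}\sum_{j\ge-1}\frac{(-1)^j}{(j+1)!}L_jL_{-1}^{j+1}f=0 .\tag{2.1}$$
By homogeneity it also holds for power series.

For $\varphi(x)$ holomorphic near $m\in\mathbb C$ put
$$p(C,\varphi)=\sum_{i\ge0}\varphi^{(i)}(m)\,p_i(C)/i!\,.$$
This is the sum of $\varphi$ over the Chern roots of $\mathcal F_C$ shifted by $m$. For example,
$$e_m(\mathcal F_C):=\sum_ic_i(\mathcal F_C)\,m^{\operatorname{rk}\mathcal F_C-i}=\exp p(C,\log x).$$
Call $f$ *admissible* if it is a holomorphic function of finitely many $p(C,\varphi)$. Then $f$ is a power series in the $p_i(C)$ with coefficients holomorphic in $m$, and $\partial_mf=L_{-1}f$. For a Möbius transformation $g$, let $g^*f$ be obtained by replacing each $\varphi$ by $\varphi\circ g$.

Put $A_0=v^\vee(1+K_{\mathbb P_2})$, $\iota(x)=1/x$, $\mathfrak m=p(\mathrm{pt},x)/r$ and $\mathfrak n=\iota^*\mathfrak m$. In $H^*(\mathfrak M)$ we have $\mathfrak m=m$, and $\mathfrak n-1/m$ is nilpotent.

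**2.1.1. LEMMA.** *If $f$ is admissible and single-valued on $\mathbb C^*$, then*
$$\oint_{|m|=1}dm\int_{\mathfrak M}f=\oint_{|m|=1}dm\int_{\mathfrak M}\frac{\iota^*f}{e_m(\mathcal F_{A_0})}.$$

PROOF. For a polynomial $\xi(x)$ of degree at most $2$, put $L_\xi=\sum_{j\ge-1}\xi^{(j+1)}(m)L_j/(j+1)!$. By Serre duality, $L_\xi$ is the derivation $p(C,\varphi)\mapsto p(C,\xi\varphi')$ plus the multiplication by $\frac12p(A_0,\xi')$. Integrating the $j$-th term by parts $j+1$ times and using (2.1), we get
$$\oint dm\int_{\mathfrak M}L_\xi f_1=0\tag{2.2}$$
for every $f_1$ which is admissible and single-valued near the contour.

For $g=(\alpha x+\beta)/(\gamma x+\delta)$ in $SL_2(\mathbb C)$ put $J_g=\exp\bigl(-p(A_0,\log(\gamma x+\delta))\bigr)$. Along a path $g_s$, with $\xi=\partial_sg_s/\partial_xg_s$, the chain rule gives
$$\partial_s(J_{g_s}g_s^*f_1)=L_\xi(J_{g_s}g_s^*f_1).$$

Take $f_1=f/(\mathfrak m-m_0)$ with $|m_0|=1$. The elements $g$ with $g^{-1}(m_0)\ne\infty$ form a connected set. By (2.2), the residue of $\int_{\mathfrak M}J_gg^*f_1\,dm$ at $m=g^{-1}(m_0)$ is constant on this set. Comparing $g=\mathrm{id}$ with $g=\iota$, we obtain
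$$\int_{\mathfrak M}f\big|_{m=m_0}=\int_{\mathfrak M}(J_\iota\,\iota^*f)\big|_{m=m(m_0)}\;m'(m_0).$$
Here $m(m_0)=1/m_0+(\text{nilpotent})$ is the function inverse to $\mathfrak n(m)$.

Now integrate over $m_0$. The substitution $m=m(m_0)$ reverses the orientation of the circle. This sign cancels with the one in $J_\iota=(-1)^{\chi(v,v)}e_m(\mathcal F_{A_0})^{-1}$, because $\chi(v,v)=1-n$ is odd. $\square$

**2.2. Hecke modifications.** On $\mathbb P_2\times\mathfrak M_k$ write
$$Y(x)=\sum_ic_i(\mathcal F)x^{r-i}=Y_0(x)\bigl(1+Hy(x)\bigr)\pmod{H^2}.$$
Let $\ell=[\mathcal O_{\rm line}(-1)]$ and $W(x)=e_x(\mathcal F_\ell)$. Since $\operatorname{ch}(\ell)\operatorname{td}(\mathbb P_2)=H$, Riemann–Roch gives
$$y=W'/W,\qquad \operatorname{rk}\mathcal F_\ell=c,\qquad c_1(\mathcal F_\ell)=-\mu .$$
Also $Y_0(x)=e_x(\mathcal F_{\rm pt})$ and $\mathfrak n=Y_0'/(rY_0)$. Denote by $[\ ]_+$ and $[\ ]_-$ the polynomial part and the negative part of a Laurent series at infinity. Then $[Y_0]_+=P$, and $[Y_0y]_+=P_1$, where $P_1=\omega+cP'/r$.

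Consider the variety of pairs $F'\subset F$ with $F\in\mathfrak M_k$, $F'\in\mathfrak M_{k+1}$ and $F/F'$ of length one. Let $\mathcal L$ be the line bundle with fibre $F/F'$. Take locally free resolutions $0\to\mathcal W\to\mathcal V\to\mathcal F\to0$ and $0\to\mathcal W'\to\mathcal V'\to\mathcal F'\to0$. By [Ne, §2] this variety has two descriptions.

- Over $\mathbb P_2\times\mathfrak M_k$, it is the zero scheme of the regular section $\mathcal W\to\mathcal L$ in the bundle of quotient lines $\mathcal V\twoheadrightarrow\mathcal L$.
- Over $\mathbb P_2\times\mathfrak M_{k+1}$, it is the zero scheme of the regular section $\mathcal L\otimes K\to\mathcal V'$ in the bundle of lines $\mathcal L\otimes K\subset\mathcal W'$.

The normalizations of $\mathcal F$ and $\mathcal F'$ agree, because their determinants do. Twist $\mathcal L$ accordingly and put $z=-c_1(\mathcal L)$. By the projective bundle formula, the two push-forwards of $z^j$ are the coefficients of $x^{-1}$ in $-\varepsilon x^j/Y(x)$ and in $x^jY(x+3H)$ respectively.

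Let $\Gamma$ be the graph of the support of $F/F'$. Passing from $\mathcal F$ to $\mathcal F'$ subtracts $e^{-z}\operatorname{ch}\mathcal O_\Gamma$ from the Chern character. Modulo $H^2$, where $H$ is now pulled back from the support, this leaves $Y_0$ unchanged and adds $H/(x-z)^2$ to $y(x)$.

Let $\delta_z$ be the derivation with $\delta_zY_0=0$ and $\delta_zy(x)=(x-z)^{-2}$, expanded in $z/x$. Let $f$ be any polynomial in the coefficients of $Y_0$ and $y$. Integrate $z^jf(\mathcal F')$ against $H$ and $H^2$ in the two ways, and sum over $k$. This gives
$$\Bigl\langle\Bigl[Y(z+3H)f+\varepsilon\,\frac{f+H\delta_zf}{Y(z)}\Bigr]_-\Bigr\rangle=0\pmod{H^2}.\tag{2.3}$$

The constant term in $H$ says that $\langle(Y_0+\varepsilon/Y_0-P)f\rangle=0$. So inside the bracket we may, and from now on do, replace $Y_0$ by the solution $V=x^r+\cdots$ of $V+\varepsilon/V=P$. Put $U=\varepsilon/V$ and $D=V-U$. Then
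$$DV'=VP',\qquad DU'=-UP',\qquad [V']_-=-U',\qquad [Dy]_+=P_1 .$$
The coefficient of $H$ in (2.3) therefore becomes
$$\bigl\langle(y(z)-\bar y(z)-\nabla_z)f\bigr\rangle=0,\qquad \bar y=\frac{P_1+3U'}{D},\qquad\nabla_zf=-\frac{[U(z)\delta_zf]_-}{D(z)}.\tag{2.4}$$
The series $\bar y$ involves only Donaldson classes. The next lemma says that $y$ behaves as a Gaussian field with mean $\bar y$.

**2.2.1. LEMMA.** *Let $\Lambda$ be a series in $\lambda$ without constant term, whose coefficients are affine-linear over $\mathbb Q[\nu_2,\dots,\nu_r,Z]$ in the coefficients of $y$. Let $\bar\Lambda$ be obtained by the substitution $y\mapsto\bar y$. Define a bilinear form, vanishing on constants, by*
$$\operatorname{Cov}\bigl(y(z),y(x)\bigr)=\frac{(U(x)-U(z))(V(x)-V(z))}{(x-z)^2D(x)D(z)} .$$
*Then, for every polynomial $f$ in the $\nu_i$,*
$$\langle fe^\Lambda\rangle=\bigl\langle f\exp\bigl(\bar\Lambda+\tfrac12\operatorname{Cov}(\Lambda,\Lambda)\bigr)\bigr\rangle .$$

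PROOF. Let $\nabla_\Lambda$ be the derivation obtained from the linear part of $\Lambda$ by replacing $y(z)$ with $\nabla_z$. By (2.4), the bracket kills the image of $\Lambda-\bar\Lambda-\nabla_\Lambda$. The series $\alpha=\nabla_\Lambda\Lambda$ and $\beta=\nabla_\Lambda\bar\Lambda$ do not involve $y$. Hence
$$G_s=f\exp\bigl(s\Lambda+(1-s)\bar\Lambda+\tfrac12(1-s^2)\alpha+\tfrac12(1-s)^2\beta\bigr)$$
satisfies $\partial_sG_s=(\Lambda-\bar\Lambda-\nabla_\Lambda)G_s$. It follows that $\langle G_1\rangle=\langle G_0\rangle$.

It remains to check that $\operatorname{Cov}$ is the symmetrization of $\nabla_z(y(x)+\bar y(x))$. Put
$$\Pi=\frac{P(x)-P(z)}{x-z},\qquad \Upsilon=\frac{U(x)-U(z)}{x-z}.$$
We have $[U(z)(x-z)^{-2}]_-=\partial_x\Upsilon$. Also $\delta_zP_1(x)=\partial_z\Pi$, which has degree at most $r-2$ in $z$. Therefore
$$D(x)D(z)\,\nabla_z\bigl(y(x)+\bar y(x)\bigr)=-D(x)\,\partial_x\Upsilon-U(z)\,\partial_z\Pi .$$
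Add the same expression with $x$ and $z$ exchanged. The terms containing $P'$ and $U'$ cancel, since $DU'=-UP'$. As $D=P-2U$, the remaining terms give
$$(\Pi-2\Upsilon)\Upsilon+\Upsilon\Pi=2\Upsilon(\Pi-\Upsilon).$$
Finally, $\Pi-\Upsilon=(V(x)-V(z))/(x-z)$. $\square$

**2.3. Proof of Theorem 1.2.1.** Apply 2.1.1 to
$$f=e_m(-\mathcal F_A)\,\mathfrak m^{-d-1}\exp\bigl(Z(c-p(\ell,x)/\mathfrak m)\bigr).$$
On $\mathfrak M_k$ the last factor is $e^{Z\mu/m}$, so $\int_{\mathfrak M_k}f=\Phi_k(Z)/m$.

The class $A-A_0$ has rank $0$ and degree $N$, so $A-A_0=N\ell+N'\,\mathrm{pt}$. Pairing with $v$ gives $Nc+N'r=n-d-2$. Writing $x$ for $m$, we obtain
$$\Phi_k(Z)=[x^{-1}]\Bigl\langle W^NY_0^{N'}\mathfrak n^{-d-1}e^{Z(c-y/\mathfrak n)}\Bigr\rangle .\tag{2.5}$$
We may write the bracket here because the coefficient of $x^{-1}$ has cohomological degree $n$, so only $\mathfrak M_k$ contributes. For the same reason (2.5) holds when $\mathfrak M_k$ is empty.

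Replace $Y_0$ by $V$ and pass to the variable $\lambda=V^{-1/r}$. Then
$$d\log\lambda=-\mathfrak n\,dx,\qquad \mathfrak n=\frac{P'}{rD},\qquad D=\lambda^{-r}(1-q).$$
Put $\tilde y=c-y/\mathfrak n$. We have $\log(\lambda^cW)=\int_0^\lambda\tilde y\,d\lambda/\lambda$, so (2.5) becomes
$$\Phi_k(Z)=[\lambda^n]\bigl\langle(\lambda/\mathfrak n)^{d+2}e^{\mathcal D\tilde y}\bigr\rangle .$$

The mean of $\tilde y$ is $c-rP_1/P'+3rU/D=\mathfrak a$. Its covariance is $\operatorname{Cov}(y(x_1),y(x_2))/\bigl(\mathfrak n(x_1)\mathfrak n(x_2)\bigr)=\mathfrak b$. So 2.2.1 gives the asserted coefficient of $\lambda^n$.

No other powers of $\lambda$ occur on the right side of 1.2.1. Indeed, the coefficient of $\lambda^j$ inside the bracket has components only in degrees congruent to $j$ modulo $2r$. $\square$

**2.4. Proof of Corollary 1.2.2.** Here $d=0$, $N=4$ and $x=R/\lambda$. The prefactor is $(1-q)^2/R^2$, and $\mathfrak a=6q/(1-q)-\lambda\mu/R$.

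Let $\lambda=\phi(w)$ be the function inverse to $w=\int_0^\lambda dx/R(x)$. The addition theorems for elliptic integrals of the first and second kind give
$$\phi(w_1+w_2)=\frac{\lambda_1R_2+\lambda_2R_1}{1-\lambda_1^2\lambda_2^2},\qquad\int_0^{2w}\phi^2=2\int_0^w\phi^2+\phi(w)^2\phi(2w).\tag{2.6}$$
Since $x_1^2-x_2^2=(\lambda_2^2-\lambda_1^2)(1-\lambda_1^2\lambda_2^2)/(\lambda_1\lambda_2)^2$, we have
$$\mathfrak b=-\frac{\lambda_1\lambda_2}{R_1R_2}\,\phi(w_1+w_2)^2 .$$
Hence $\mathfrak b(\lambda,\lambda)=-4q/(1-q)^2$, and
$$\mathfrak b_1:=\int_0^\lambda\mathfrak b(\lambda,\lambda_2)\frac{d\lambda_2}{\lambda_2}=-\frac{\lambda E}R-\frac{2q}{1-q}.$$
By the symmetry of $\mathfrak b$, we have $\frac12\mathcal D\mathfrak b=4\mathcal D\mathfrak b_1+\frac12Z^2\mathfrak b(\lambda,\lambda)$.

Only even powers of $\mu$ contribute to the bracket, so we may change the sign of $\mu$. Then $\mathfrak a+4\mathfrak b_1=X-2q/(1-q)$, and (1.1) follows. The expression for $a_k(t)$ follows from $\int_0^\infty e^{-Z}Z^j\,dZ=j!$. $\square$

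## §3. Growth of the Donaldson invariants

From now on $r=2$ and $c=-1$. The letter $C$ denotes positive constants.

**3.1. Göttsche's formula.** Let $Q=e^{\pi i\tau}$. Theta constants are now taken at $\tau$. Put
$$\theta(y)=\sum_{l\in\mathbb Z}(-1)^lQ^{l^2}e^{2ly},\qquad\vartheta(y)=\sum_{l\in\mathbb Z}(-1)^lQ^{(l+\frac12)^2}e^{(2l+1)y},$$
$$\kappa=\frac{\theta_2^2}{\theta_3^2},\qquad u=\kappa+\frac1\kappa,\qquad h=\frac1{\theta_2\theta_3},\qquad T=h^2\frac{\theta''(0)}{\theta(0)},$$
$$S(y_1,y_2)=\sum_{\alpha,\beta\in\frac12+\mathbb Z_{\ge0}}(-1)^{\beta-\frac12}Q^{\beta^2+2\alpha\beta}\cosh(2\alpha y_1+2\beta y_2).$$
With the complex orientation, Göttsche's formula reads
$$\bigl\langle(-\nu)^je^{z\mu}\bigr\rangle=[u^{-1}]\,u^jI,\qquad I=8h\,e^{Tz^2/2}S(hz,0),\tag{3.1}$$
where each coefficient in $z$ is expanded at $u=\infty$. This is [Gö, Theorem 3.5], which is unconditional by [GNY]; see also [MO, §2.1].

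In terms of the complete elliptic integrals $\mathbf K,\mathbf E$ of modulus $\kappa$,
$$h^2=\frac{\pi^2}{4\kappa\mathbf K^2},\qquad T=-\frac{1-\mathbf E/\mathbf K}{\kappa},\qquad h\theta_4=(1-\kappa^2)^{1/4}\sqrt{\frac\pi{2\kappa\mathbf K}}.\tag{3.2}$$

The function $2iS(y_1,y_2)/\theta(y_2)$ is Zwegers' Appell–Lerch sum evaluated at $\bigl(\frac\tau2+\frac{y_1}{\pi i},\frac\tau2+\frac{y_2}{\pi i};\tau\bigr)$. Put $\sigma=\tau-1$ and
$$\mathcal H(y;\sigma)=\frac{2e^{-3\pi i/4}S(y,0)}{\theta(0)},\qquad M(y;\sigma)=\int_{\mathbb R}\frac{e^{\pi i\sigma x^2+2ixy}}{\cosh\pi x}\,dx .$$
Then [Zw, Propositions 1.4 and 1.5] give
$$\frac{S(2v,0)}{\theta(0)}-\frac{S(v,-v)}{\theta(v)}=\frac{\vartheta'(0)\,\vartheta(v)^2}{4\,\theta(0)\,\theta(v)^2\,\theta(2v)},\tag{3.3}$$
$$\mathcal H(y;\sigma)+\frac{e^{y^2/(\pi i\sigma)}}{\sqrt{-i\sigma}}\,\mathcal H\Bigl(\frac y\sigma;-\frac1\sigma\Bigr)=\frac12M(y;\sigma).\tag{3.4}$$
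The function $\rho(\sigma)$ of 1.2.4 equals $e^{\pi i/4}h\,\theta_4(\tau)$. It satisfies $\rho(-1/\sigma)=\rho(\sigma)/\sqrt{-i\sigma}$.

**3.2. An integral over a segment.**

**3.2.1. LEMMA.** *Parametrize $(-2,2)$ by $u=2\cos\psi$, with $\kappa=e^{i\psi}$, $0<\psi<\pi$ and $|\sigma|=1$. Then*
$$\bigl\langle(-\nu)^je^{z\mu}\bigr\rangle=\frac1\pi\int_{-2}^2u^j\rho\,e^{Tz^2/2}M(hz;\sigma)\,du .$$

PROOF. The coefficients of $I$ are holomorphic for $0<|\kappa|<1$, that is, for $u\notin[-2,2]$. Near $u=\pm2$ the functions $h$ and $T$ are bounded. The Taylor coefficients of $S$ grow there at most like powers of $1/\operatorname{Im}\tau=O\bigl(\bigl|\log|u\mp2|\bigr|\bigr)$. So the contour which computes (3.1) can be shrunk onto the segment.

On the lower side of the segment, $\kappa=e^{i\psi}$ and $I=4i\rho\,e^{Tz^2/2}\mathcal H(hz;\sigma)$. On the upper side the coefficients of $I$ take the conjugate values. Since $-\bar\sigma=-1/\sigma$, the theta transformation law gives
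$$\bar\rho=\frac{\rho}{\sqrt{-i\sigma}},\qquad\bar h=-\frac h\sigma,\qquad\bar T=T+\frac{2h^2}{\pi i\sigma}.\tag{3.5}$$
By (3.4), the jump $I-\bar I$ equals $2i\rho\,e^{Tz^2/2}M(hz;\sigma)$. Dividing by $2\pi i$ gives the lemma. $\square$

**3.2.2. LEMMA.** *The function $M$ extends continuously to $\sigma=\pm1$ as an entire function of $y$. On the open segment we have $|T|<1$ and, uniformly in $u$,*
$$|e^{Tz^2/2}M(hz;\sigma)|\le C(1+|z|)\,e^{|T||z|^2/2}.$$

PROOF. Rotate the line of integration in $M$ through the angle $\frac12(\frac\pi2-\arg\sigma)\in[-\frac\pi4,\frac\pi4]$. The quadratic part of the exponent becomes $-\pi|x|^2$. This proves the first assertion.

Next translate this line so that it passes through a point of $i\mathbb Z$ and within distance $\frac12$ of the saddle point $-y/(\pi\sigma)$. On the new line $1/\cosh\pi x$ is bounded. Both the integral and the numerator of the integrand are $O(|e^{y^2/(\pi i\sigma)}|)$ there.

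In translating we cross $O(1+|y|)$ poles, all on the imaginary axis. On that axis the real part of the exponent is convex. So each residue is bounded by the larger modulus of the numerator at the two ends of the interval crossed. Hence
$$|M(y;\sigma)|\le C(1+|y|)\max\bigl(1,|e^{y^2/(\pi i\sigma)}|\bigr).$$
The estimate now follows from (3.5) and the boundedness of $h$.

Finally, Legendre's equations show that $F=1-\mathbf E/\mathbf K$, as a function of $s=\kappa^2$, satisfies $2s(1-s)F'=s-2sF+F^2$. Writing $F=\sum f_ls^l$, we get $f_1=\frac12$ and
$$2lf_l=2(l-2)f_{l-1}+\sum_{0<i<l}f_if_{l-i}\qquad(l\ge2).$$
So all $f_l$ are positive, and their sum is $F(1)=1$. Thus $|T|=|F|<1$ when $|s|=1$ and $s\ne1$. $\square$

**3.3. The saddle point.** For even $p\ge0$ put $g(p)=(p-1)!!\,e^{-3\sqrt p}$. By dimension, $\langle\mu^p\nu^j\rangle=0$ unless $p+2j\equiv0\pmod4$.

**3.3.1. THEOREM.** *Let $p+2j\equiv0\pmod 4$. Then $|\langle\mu^p\nu^j\rangle|\le C\,2^jg(p)$ with an absolute constant $C$. For fixed $j$ and $p\to\infty$,*
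$$\langle\mu^p\nu^j\rangle\sim2^{10+j}e^{-9/4}g(p).$$

PROOF. The function $u^j[z^p]I$ is odd in $u$, so its jump is even. Hence
$$(-1)^j\langle\mu^p\nu^j\rangle=\frac2\pi\int_0^2u^j\rho\,\Omega_p\,du,\qquad\Omega_p=p!\,[z^p]\,e^{Tz^2/2}M(hz;\sigma).$$
Substitute $\psi=8e^{-2x}$, with $x\ge\frac12\log\frac{16}\pi>0$. As $x\to\infty$ we have $\sigma\to-1$ and
$$\mathbf K=x+\tfrac{\pi i}4+O(xe^{-2x}),\qquad\mathbf E=1+O(xe^{-2x}).$$
By (3.2),
$$\rho\,|du|=512\,e^{\pi i/8}\sqrt{\frac\pi{2x}}\;e^{-9x/2}\bigl(1+O(1/x)\bigr)\,dx .\tag{3.6}$$

*The tails.* Put $T_*=\max(|T|,\frac12)$. Since $|T|<1$ and $\log|T|\sim-1/x$, there is $\gamma>0$ such that $T_*\le e^{-\gamma/x}$ for all $x$. Cauchy's estimate on $|z|^2=p/T_*$, together with 3.2.2, gives
$$|\Omega_p|\le Cp\,(p-1)!!\,e^{-\gamma p/(2x)}\qquad(p>0).$$
So, for a small fixed $\delta$, the range $x/\sqrt p\notin[\delta,1/\delta]$ contributes $O\bigl(2^j(p-1)!!\,e^{-4\sqrt p}\bigr)$.

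*The main range.* Put $x=s\sqrt p$ with $\delta\le s\le1/\delta$. If $M=\sum_lM_ly^{2l}$, then
$$\Omega_p=(p-1)!!\,T^{p/2}\sum_{l\le p/2}M_l\Bigl(\frac{ph^2}T\Bigr)^l\prod_{a=0}^{l-1}\Bigl(1-\frac{2a}p\Bigr).$$
Here $ph^2/T\to-\pi^2/(4s^2)$, so the sum tends to $M(\frac{\pi i}{2s};-1)$ uniformly in $s$. Also
$$(-T)^{p/2}=\exp\Bigl(-\frac{\sqrt p}{2s}+\frac{\pi i}{8s^2}-\frac1{4s^2}+o(1)\Bigr).$$

Together with (3.6), this gives a Laplace integral with exponent $-\sqrt p\,(\frac{9s}2+\frac1{2s})$. The maximum of the exponent is $-3\sqrt p$, attained at $s=\frac13$. The Gaussian factor is $p^{1/4}\sqrt{2\pi/27}$, and its product with $\sqrt{\pi/(2x)}$ at this point is $\pi/3$. Since $|u|\le2$, the uniform bound follows.

To find the constant, use
$$M(y+\tfrac{\pi i}2)+M(y-\tfrac{\pi i}2)=2\int_{\mathbb R}e^{\pi i\sigma x^2+2ixy}dx=\frac{2e^{y^2/(\pi i\sigma)}}{\sqrt{-i\sigma}} .$$
Taking $y=0$ and $y=\pi i$ gives $M(\frac{3\pi i}2;-1)=-3e^{-\pi i/4}$. As $(-1)^{p/2}=(-1)^j$, the ratio $\langle\mu^p\nu^j\rangle/g(p)$ tends to
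$$\frac2\pi\cdot2^j\cdot512\,e^{\pi i/8}\cdot\frac\pi3\cdot e^{9\pi i/8-9/4}\cdot(-3e^{-\pi i/4})=2^{10+j}e^{-9/4}.\qquad\square$$

## §4. Calculation of the correlation function

**4.1. The case $t\ne0$: proof of Theorem 1.2.3.** We have $E=O(\lambda^3)$ and $1/R=1+\frac12\nu\lambda^2+O(\lambda^4)$. So the expression inside the bracket in (1.1) has the form
$$e^{Z\lambda\mu}\,\Xi(\lambda\mu,Z\lambda^2,\lambda,\nu),\qquad \Xi(x_1,x_2,\lambda,\nu)=\sum\xi_{\alpha\beta\gamma j}\,x_1^\alpha x_2^\beta\lambda^\gamma\nu^j .$$
The function $\Xi$ is holomorphic for $x_1,x_2\in\mathbb C$, $|\lambda|<\frac12$, $|\nu|<3$. At $\lambda=0$,
$$\Xi(x_1,x_2,0,\nu)=\exp\bigl(4x_1+\tfrac12\nu x_1x_2-2x_2^2\bigr).\tag{4.1}$$

Take the coefficient of $\lambda^n$ and replace each power $Z^b$ by $b!\,t^b$. Writing $L=n-\alpha-2\beta-\gamma$, we get
$$\frac{a_k(t)}{t^ng(n)}=\sum_{L\ge0}\xi_{\alpha\beta\gamma j}\,t^{-\alpha-\beta-\gamma}\,\frac{(L+\beta)!}{L!}\,\frac{\langle\mu^{n-2\beta-\gamma}\nu^j\rangle}{g(n)},$$
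where the sum runs over all $\alpha,\beta,\gamma,j\ge0$ with $L\ge0$.

We have $(L+\beta)!/L!\le n^\beta$. For even $b\le n$, we also have $g(n-b)\le(C/\sqrt n)^bg(n)$. Indeed, the product of the $b/2$ largest factors of $(n-1)!!$ is at least $((n-1)!!)^{b/n}$. By 3.3.1, the general term is therefore bounded by
$$C\,|\xi_{\alpha\beta\gamma j}|\,|t|^{-\alpha-\beta-\gamma}\,2^j\,C^{2\beta}\,(C/\sqrt n)^\gamma .$$
For large $n$ this gives a summable majorant independent of $n$, so we may pass to the limit termwise.

The terms with $\gamma>0$ tend to zero. For $\gamma=0$, formula (4.1) shows that $\beta\equiv j\pmod2$, so the asymptotics of 3.3.1 applies. Since $n^\beta g(n-2\beta)\sim g(n)$, the limit is
$$2^{10}e^{-9/4}\,\Xi(1/t,1/t,0,2)=2^{10}\exp\bigl(4/t-1/t^2-9/4\bigr).$$
It remains to note that $g(4k-4)\sim(4k-5)!!\,e^{-6\sqrt k}$. $\square$

**4.2. The case $t=0$: proof of Theorem 1.2.4.** Put $\nu=-u$ in the functions of 2.4. Define $B(w)$ by $(\log B)''=-\phi^2$, $B(0)=1$, $B'(0)=0$. Integrating the second identity in (2.6) gives
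$$B(2w)=B(w)^4\bigl(1-\phi(w)^4\bigr).\tag{4.2}$$
So (1.1) at $Z=0$ says that
$$\Sigma:=\sum_ka_k(0)q^{k-1}=\bigl\langle R^{-2}B(2w)^4e^{4w\mu}\bigr\rangle .$$
Jacobi's formulas are
$$\phi(w)=\frac{\vartheta(hw)}{\theta(hw)},\qquad B(w)=e^{-Tw^2/2}\,\frac{\theta(hw)}{\theta(0)} .$$
Put $v=2hw$ and apply (3.1). The Gaussian factors cancel, and
$$\Sigma=[u^{-1}]\;\frac{8h}{R^2}\,\frac{\theta(v)^4}{\theta(0)^4}\,S(2v,0).$$

Now use (3.3). By (4.2) and $h\vartheta'(0)=\theta(0)$, its right side contributes
$$\frac{2\,\phi(2w)^2}{R^2\bigl(1-\phi(2w)^4\bigr)} .$$
This lies in $\mathbb Q[u][[\lambda]]$, so it has no term in $u^{-1}$. Hence, with $\eta=\lambda^2u$,
$$\Sigma=[\eta^0]\,\frac J{1+q+\eta},\qquad J=8uh\,\frac{\theta(v)^3}{\theta(0)^3}\,S(v,-v),\tag{4.3}$$
where $1/(1+q+\eta)$ is expanded in non-negative powers of $\eta$.

We claim that $J\in\mathbb Q[\eta^{-1}][[q]]$. First, $Q$ is a power series without constant term in $u^{-2}=q/\eta^2$. Next, put $s=\sinh^2(v/2)$. The equation $\vartheta(v/2)^2/\theta(v/2)^2=\lambda^2$, multiplied by $u$, takes the form
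$$s\Bigl(1+\sum_{l\ge1}Q^lf_l(s)\Bigr)=\eta,\qquad f_l\in\mathbb Q[s],\quad\deg f_l\le l.\tag{4.4}$$
Its unique $q$-adic solution lies in $\eta\,\mathbb Q[\eta^{-1}][[q]]$.

For an integer $a$, the function $\cosh av$ is a polynomial of degree $|a|$ in $s$. Hence $Q^l\cosh av\in\mathbb Q[\eta^{-1}][[q]]$ whenever $|a|\le2l$. This applies to every term of $\theta(v)$. It applies also to every term of $Q^{-3/4}S(v,-v)$, because
$$|\alpha-\beta|\le\beta^2+2\alpha\beta-\tfrac34\qquad\text{for }\alpha,\beta\ge\tfrac12 .$$
The remaining factor $8uhQ^{3/4}/\theta(0)^3$ is a power series in $Q$. This proves the claim.

By the claim and (4.3), $\Sigma$ is the value of $J/(1+q)$ at $\eta=-1-q$. At this value
$$\kappa=-\lambda^2,\qquad q=\kappa^2,\qquad u=(1+q)/\kappa .$$
The solution of (4.4) is now $s=-1$, that is, $v=\pi i$, since $\vartheta(\pi i/2)^2/\theta(\pi i/2)^2=-\kappa$. Thus $\theta(v)=\theta(0)$ and $S(v,-v)=S(0,0)$. We obtain
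$$\Sigma=\frac{8\,\theta_3(\tau)}{\theta_2(\tau)^3}\,S(0,0),\qquad q=\frac{\theta_2(\tau)^4}{\theta_3(\tau)^4}.$$

The substitution $\tau=\sigma+1$ turns this into the first formula of 1.2.4, with $\Psi=4\rho\,\mathcal H(0;\sigma)$. The transformation law of $\Psi$ is (3.4) at $y=0$.

The series with $\operatorname{erfc}$ in 1.2.4 is one half of Zwegers' non-holomorphic function $R(0;\sigma)$. By [Zw, Proposition 1.10], it satisfies the same equation (3.4) as $\mathcal H(0;\sigma)$. Hence $\widehat\Psi(-1/\sigma)=-\widehat\Psi(\sigma)$. Under $\sigma\mapsto\sigma+2$, this series, $\mathcal H$ and $\rho$ are each multiplied by $-i$. Hence $\widehat\Psi(\sigma+2)=-\widehat\Psi(\sigma)$. $\square$
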